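\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\n}{{\mathbb N}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cA}{{\cal{A}}}
\newcommand{\cF}{{\cal{F}}}
\newcommand{\cP}{{\cal{P}}}
\newcommand{\var}{{\rm var}}
\newcommand{\eop}{\hfill $\Box$ \medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\title{Stable non-periodic ground states of Ising chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-dimensional lattice models with rapidly decaying interactions and the stability of their ground states.
We construct an Ising chain with exponentially decaying pair couplings whose unique ground state is non-periodic
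and does not change under any sufficiently small perturbation of finite range. This solves the problem of existence of a
stable quasicrystalline ground state in dimension one for exponentially decaying interactions.
The perturbations may involve any number of spins, and may have infinite range if their exponential decay
rate is a fixed multiple of that of the model. We prove that this multiple cannot be less than two in any model.
We also characterize the strictly ergodic systems of zero entropy that can serve as stable ground states.
Consequences for Thue--Morse and Sturmian sequences and for ergodic optimization are given.

\smallskip

\begin{flushright}
\noindent \textbf{AMS 2020} {\em subject classification 82B20, 52C23, 37B10, 37D35}
\end{flushright}
\end{abstract}

\section{Introduction}\label{s-intro}

Lattice models without periodic ground states are the basic mathematical models of quasicrystals.
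A one-dimensional lattice gas with a pair interaction is given by the formal Hamiltonian
\begin{equation}\label{ising}
H(x) \ = \ - \, m \sum_{n \in \z} x_n \ + \ \sum_{n \in \z}\, \sum_{d \ge 1}\, J(d)\, x_n\, x_{n+d}\, ,
\qquad x_n \in \{0,1\}\, ,
\end{equation}
where $x_n = 1$ means that there is a {\em particle} at the site~$n$. In the variables $2x_n - 1$ this is
an Ising chain in an external field. A {\em ground state} is a translation invariant probability measure
with the least energy per site. If the interaction has finite range, then a periodic ground state always exists~\cite{BAN, RS}.
For an infinite range this is no longer so, even when the interaction decays very fast.
Convex repulsive couplings produce Sturmian sequences~\cite{BB, A83} (see also~\cite{EKM}),
and the Thue--Morse sequence gives the unique ground state of a four-spin model~\cite{GMRE}.

The interactions in a real material are known only approximately. So one wants a non-periodic ground state to be
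{\em stable}, i.e., to remain a ground state when a small interaction of finite range is added to the Hamiltonian.
This problem goes back to Mi\k{e}kisz and Radin~\cite{MR}. Mi\k{e}kisz~\cite{M97} related it to the
{\em strict boundary condition}, which bounds the fluctuations of the number of occurrences of each pattern.
For rapidly decaying interactions in dimension one, the known results are negative.
In the models of~\cite{BB, A83} the ground state is periodic for almost all values of~$m$.
G\l{}odkowski and Mi\k{e}kisz~\cite{GM} proved the instability of the Thue--Morse and of the Sturmian ground states
for Hamiltonians that decay faster than suitable powers of the distance. For Thue--Morse the reason is the failure of the
strict boundary condition, while Sturmian sequences are unstable although they satisfy it.

Ergodic optimization points in the same direction. By the theorem of Contreras~\cite{C16}, a generic
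H\"older function on the full shift has a periodic minimizing measure. See~\cite{HLMXZ, HKL, JLS} for extensions, and~\cite{HJXZ}
for shift spaces with hard constraints on which this fails. However, the perturbations in Contreras' theorem
are small in the same H\"older norm in which the function is bounded, and their range is not controlled.
The following question has thus remained open, to the best of our knowledge:
{\em can a non-periodic ground state of a chain with exponentially decaying interactions be stable?}
\smallskip

We show that it can, already for Hamiltonians of the form~(\ref{ising}), and we determine when this happens and to what extent.
The argument consists of the following steps.
\smallskip

1. We bound the mean value of a local function by means of a potential on the vertices of a graph of words~(Section~\ref{s-graph}).
\smallskip

2. We introduce a substitution whose two blocks contain the same short patterns. It gives a decreasing sequence of subshifts $Z_k$
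of finite type, whose intersection has no periodic points. The frequency of each pattern is constant on~$Z_k$ for some~$k$.
Therefore, a configuration can gain energy from a perturbation only by creating defects~(Section~\ref{s-subst}).
\smallskip

3. We find pair couplings that penalize the defects of all levels~(Section~\ref{s-ham}) and prove that the penalty
exceeds the gain~(Section~\ref{s-stab}). This gives the main result, Theorem~\ref{th2}. For every $\lambda > 0$ there is a
Hamiltonian~(\ref{ising}) decaying with the exponential rate~$\lambda$ whose non-periodic ground state withstands all small
perturbations decaying with the rate $324\, \lambda$.
\smallskip

4. We prove two converse statements. A strictly ergodic system of zero entropy is a stable ground state of some exponentially decaying
interaction precisely when it satisfies the strict boundary condition and all its frequencies are rational~(Section~\ref{s-crit}).
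The factor $324$ cannot be replaced by a number smaller than~$2$, whatever the model~(Section~\ref{s-rate}).
The best factor remains unknown.
\smallskip

Section~\ref{s-corol} contains consequences for the classical examples and for minimizing measures of H\"older functions.
All the results concern zero temperature.
\smallskip

Let us fix some notation. The alphabet $\cA$ is finite, $\Omega = \cA^{\z}$ is the space of configurations, and $T$ is the shift, $(Tx)_n = x_{n+1}$.
A {\em subshift} is a nonempty closed set $Z \subset \Omega$ with $TZ = Z$. A {\em word of $Z$} is a finite string that occurs in some
configuration from~$Z$. All measures are $T$-invariant probability measures. A periodic configuration is identified with the measure
on its orbit. By $\|\varphi\|$ we denote the maximum of $|\varphi|$, and by $C$ constants that may change from line to line.

\section{Interactions and ground states}\label{s-def}

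An {\em interaction} $\Phi$ is a family of functions $\Phi_A : \Omega \to \re$ indexed by finite nonempty sets $A \subset \z$, such that $\Phi_A$
depends only on the coordinates from~$A$, and $\Phi_{A+1} = \Phi_A \circ T$. The {\em range} of $A$ is $r(A) = \max A - \min A + 1$.
A {\em weight} is a nondecreasing function $\omega : \n \to [1, \infty)$. We set
$$
f_{\Phi} \ = \ \sum_{\min A = 0} \Phi_A\, , \qquad
\|\Phi\|_{\omega} \ = \ \sum_{\min A = 0} \omega\bigl(r(A)\bigr)\, \|\Phi_A\|\, .
$$
For $\omega(r) = e^{\lambda r}$ we write $\|\Phi\|_{\lambda}$. The interaction {\em decays exponentially} if $\|\Phi\|_{\lambda} < \infty$
for some $\lambda > 0$. Every function $\psi$ of $x_0, \ldots , x_{\ell - 1}$ is equal to $f_{\Psi}$ for an interaction of range~$\ell$ with
$\|\Psi\|_{\omega} = \omega(\ell)\, \|\psi\|$.

\begin{defi}\label{d1}
A measure $\mu$ is a ground state of $\Phi$ if it minimizes the energy per site $\int f_{\Phi}\, d\nu$ over all measures~$\nu$.
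It is non-periodic if its support contains no periodic configurations.
\end{defi}

It is classical that the energy of a configuration from the support of a ground state cannot be lowered by a local change~\cite{S70}.

\begin{defi}\label{d2}
A ground state $\mu$ of $\Phi$ is stable in the norm $\|\cdot\|_{\omega}$ if there is $\varepsilon > 0$ such that $\mu$ is a ground state of
$\Phi + \Psi$ whenever $\|\Psi\|_{\omega} \le \varepsilon$. It is stable under finite-range perturbations if for every $r$
it is a ground state of $\Phi + \Psi$ for all sufficiently small $\Psi$ of range at most~$r$.
\end{defi}

The first property, for any weight, implies the second one.

\section{Potentials on graphs}\label{s-graph}

For a subshift $Z$ and $N \ge 2$, the {\em Rauzy graph} $G_N(Z)$ has the words of $Z$ of length $N-1$ as vertices and the words
of $Z$ of length $N$ as edges. Each edge goes from its prefix to its suffix. A closed path spells a periodic configuration
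whose subwords of length $N$ are all words of~$Z$. Let $\chi_{N, Z}(x) = 0$ if $x_0 \ldots x_{N-1}$ is a word of~$Z$, and $\chi_{N, Z}(x) = 1$ otherwise.

\begin{prop}\label{p1}
Suppose that each vertex of $G_N(Z)$ is reachable from each other one by a path of length less than~$\Delta$.
Let $\varphi$ be a function of $x_0, \ldots , x_{N-1}$ with a nonnegative sum along every closed path. Then, for every measure $\nu$ on~$\Omega$,
$$
\int \varphi \, d\nu \ \ge \ - \, \Delta\, \|\varphi\| \int \chi_{N, Z}\, d\nu\, .
$$
\end{prop}
{\tt Proof.} For a vertex $a$, let $U(a)$ be the infimum of the sums of $\varphi$ along the paths ending at~$a$, including the empty path.
Every path can be closed by at most $\Delta - 1$ edges, hence $-(\Delta - 1)\|\varphi\| \le U(a) \le 0$.
For an edge $u$ from $a$ to $b$ we have $U(b) \le U(a) + \varphi(u)$. Put $U = 0$ on the remaining words of length $N-1$ and regard $U$
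as a function of $x_0, \ldots , x_{N-2}$. Then $\varphi + U - U\circ T \ge - \Delta \|\varphi\| \chi_{N, Z}$ on~$\Omega$. It remains to integrate.
\eop

\begin{remark}\label{r1}
{\em Such potentials are standard in the theory of minimal mean cycles~\cite{K78}. In the terminology of~\cite{CGP}, the norms $e^{U(a)}|\cdot|$
form a multinorm in which the one-dimensional edge operators $e^{-\varphi(u)}$ are all non-expanding.}
\end{remark}

For an infinite range we need the corresponding version of the sub-action lemma (see, e.g.,~\cite{CLT}). We include its short proof.

\begin{prop}\label{p2}
Let $\|\Phi\|_{\lambda} < \infty$ and let $\mu$ be a ground state of $\Phi$ with support~$X$. There is a continuous function $E \ge 0$ such that
\smallskip

1) $\ \int E\, d\nu = \int f_{\Phi}\, d\nu - \int f_{\Phi}\, d\mu\ $ for every measure $\nu$;
\smallskip

2) $\ E(x) \le C e^{-\lambda n}\, $ whenever $x_0 \ldots x_{n-1}$ is a word of~$X$.
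\smallskip

\noindent If $t > 0$ and $\mu$ is also minimizing for both functions $f_{\Phi} \pm t\psi$, then, for every $\nu$,
\begin{equation}\label{compare}
t\, \Bigl| \int \psi \, d\nu - \int \psi \, d\mu \Bigr| \ \le \ \int E \, d\nu\, .
\end{equation}
\end{prop}
{\tt Proof.} The function $g = f_{\Phi} - \int f_{\Phi}\, d\mu$ depends only on $x_0, x_1, \ldots$, so we work with one-sided sequences.
Let $\var_n g$ be its maximal oscillation on a set of sequences with given $x_0, \ldots , x_{n-1}$. Then $\var_n g \le 2 \|\Phi\|_{\lambda} e^{-\lambda n}$. Put
$$
U(x) \ = \ \inf \, \Bigl\{ \, \sum_{i=0}^{n-1} g(T^i y) \ \Bigl| \ n \ge 0, \ T^n y = x \Bigr\}\, .
$$
Each of these sums differs by at most $\sum_{j \ge 1} \var_j g$ from the sum for the periodic sequence with period $y_0 \ldots y_{n-1}$,
and the latter is nonnegative. So $U$ is bounded. Comparing preimages with the same prefix, we get $\var_n U \le \sum_{j > n} \var_j g$.
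The function $E = g + U - U \circ T$ is nonnegative, satisfies 1), and $\var_n E \le C e^{-\lambda n}$.
Since $\int E\, d\mu = 0$, it vanishes on~$X$, which gives~2). Inequality~(\ref{compare}) follows from~1).
\eop

By~(\ref{compare}), a ground state that is stable under finite-range perturbations is unique, and hence ergodic.

\section{The substitution}\label{s-subst}

In Sections~\ref{s-subst} -- \ref{s-stab} we have $\cA = \{0,1\}$ and $q = 60$. Let $\sigma(0)$ and $\sigma(1)$ be the words of length~$q$,
with sites numbered from $0$ to $59$, whose particles are at the sites
$$
\{0,\ 21,\ 39\} \quad \mbox{for } \ \sigma(0)\, , \qquad \qquad \{0,\ 23,\ 37\} \quad \mbox{for } \ \sigma(1)\, .
$$
The configuration $\sigma(x)$ has the block $\sigma(x_n)$ at the sites $qn, \ldots , qn + q-1$. We set
$$
Z_k \ = \ \bigl\{ \, T^i \sigma^k(x) \ \bigl| \ x \in \Omega, \ i \in \z \, \bigr\}\, , \qquad X \ = \ \bigcap_{k \ge 0} Z_k\, .
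$$
Thus, $\Omega = Z_0 \supset Z_1 \supset Z_2 \supset \ldots$ are subshifts.

\subsection{Gaps}

A {\em gap} is the distance between two consecutive particles. A configuration is in $Z_1$ precisely when its gaps form a two-sided concatenation of the triples
\begin{equation}\label{triples}
(21,\, 18,\, 21) \qquad \mbox{and} \qquad (23,\, 14,\, 23)\, .
\end{equation}
We call the gaps $14, 18, 21, 23$ {\em short} and the gaps $14, 18$ {\em central}. Let
$$
\cP \, = \, \{14,\, 18,\, 21,\, 23,\ \ 37,\, 39,\, 42,\, 44,\, 46,\ \ 58,\, 60,\, 62\}\, , \qquad \cF \, = \, \{1, \ldots , 69\} \setminus \cP\, .
$$
The $57$ distances from $\cF$ are called {\em forbidden}.

\begin{lemma}\label{l1}
No two particles of a configuration from $Z_1$ are at a forbidden distance. Conversely, if a configuration has this property, then
each of its gaps is either short or at least~$37$, and each finite or infinite run of consecutive short gaps is a piece of a concatenation of the triples~(\ref{triples}).
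\end{lemma}
{\tt Proof.} The three groups in $\cP$ are the sums of one, two, and three consecutive gaps in~$Z_1$. Four gaps add up to at least $58 + 14 > 69$. This proves the first claim.

Now suppose there are no forbidden distances. A gap that is not short is at least $37$ by the definition of~$\cP$. The sums
$$
14 + 14 = 28, \quad 14 + 18 = 32, \quad 14 + 21 = 35, \quad 18 + 18 = 36, \quad 18 + 23 = 41
$$
are forbidden. Hence a short gap adjacent to $18$ is $21$, and a short gap adjacent to $14$ is~$23$.
Consider three consecutive short gaps. If two of them are central, then they are $(18, 21, 18)$ or $(14, 23, 14)$, with the sums $57$ and~$51$.
If none is central, then the sum is $63, 65, 67$ or~$69$. All these numbers are forbidden. So every third gap of a run is central,
and its neighbours in the run are as in~(\ref{triples}).
\eop

\subsection{Defects}

For $k \ge 1$ put $N_k = 70\, q^{k-1}$. The {\em density of defects of level $k$} of a measure $\nu$ is
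$$
\delta_k(\nu) \ = \ \int \chi_{N_k, Z_k}\, d\nu\, .
$$
We also put $\delta_0 = 0$ and $N_0 = 2$.

\begin{prop}\label{p3}
1) If all the subwords of length $N_k$ of a configuration are words of~$Z_k$, then it belongs to~$Z_k$.

2) Each periodic configuration from $Z_k$ is a shift of $\sigma^k(x)$ with a periodic~$x$, and its period is divisible by~$q^k$.

3) The subshift $X$ is minimal and has no periodic points.
\end{prop}
{\tt Proof.} The central gap fixes both the position and the type of a block. So the word $\sigma(a)$ occurs in $\sigma(x)$ only at the sites $qn$ with $x_n = a$.
This gives 2) for $k=1$, and then for all $k$ by induction.

If $k=1$, then a configuration as in 1) has no forbidden distances and no gaps longer than~$23$, so it is in $Z_1$ by Lemma~\ref{l1}.
Assume 1) holds for some $k \ge 1$, and let all the subwords of $y$ of length $N_{k+1}$ be words of~$Z_{k+1}$. Then $y \in Z_1$, so $y$ is a shift of some $\sigma(x)$.
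If $u$ is a subword of $x$ of length~$N_k$, then $\sigma(u)$ occurs in $\sigma(x')$ for some $x' \in Z_k$, and therefore $u$ occurs in~$x'$.
Thus, $x \in Z_k$ and $y \in Z_{k+1}$.

By 2), the set $X$ has no periodic points. A word of $X$ of length at most $q^k$ occurs in $\sigma^k(ab)$, where $ab$ is a word of~$Z_1$, so $ab \ne 11$.
Both $\sigma(0)$ and $\sigma(1)$ contain $00$, $01$, and~$10$. Hence this word occurs in both $\sigma^{k+1}(0)$ and $\sigma^{k+1}(1)$, which proves the minimality.
\eop

\begin{prop}\label{p4}
Let $k \ge 0$ and $N \ge N_k$. If a function $\varphi$ of $x_0, \ldots , x_{N-1}$ has a nonnegative mean on each periodic configuration from~$Z_k$, then, for every measure $\nu$,
$$
\int \varphi \, d\nu \ \ge \ - \, 3 N^2 \, \|\varphi\|\, \delta_k(\nu)\, .
$$
\end{prop}
{\tt Proof.} For $k=0$ this is Proposition~\ref{p1} with $Z = \Omega$. Let $k \ge 1$. By Proposition~\ref{p3}, the closed paths of $G_N(Z_k)$ spell configurations from~$Z_k$.
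Given two vertices, we complete each of them to a concatenation of whole blocks $\sigma^k(a)$ and write one after the other.
This joins them by a path of length less than $2q^k + N \le 3N$. Further, a word whose subwords of length $N_k$ are all words of $Z_k$ is a path in $G_{N_k}(Z_k)$.
This path extends in both directions, so the word is itself a word of~$Z_k$. Hence $\int \chi_{N, Z_k} d\nu \le N \delta_k(\nu)$, and we apply Proposition~\ref{p1} with $\Delta = 3N$.
\eop

\subsection{Rigidity of frequencies}

The next property is the source of stability.

\begin{prop}\label{p5}
The subshift $X$ carries a unique measure~$\mu$. If $k \ge 1$ and $\psi$ is a function of $x_0, \ldots , x_{r-1}$ with $r \le 13\, q^{k-1}$, then, for every measure $\nu$ on~$\Omega$,
\begin{equation}\label{rigid}
\Bigl| \int \psi \, d\nu \, - \, \int \psi\, d\mu \Bigr| \ \le \ 6\, N_k^2\, \|\psi\|\, \delta_k(\nu)\, .
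\end{equation}
\end{prop}
{\tt Proof.} A periodic configuration $y \in Z_k$ is a shift of $\sigma^{k-1}(x)$ with a periodic $x \in Z_1$.
A window of length $r$ in $y$ lies within $14$ consecutive blocks $\sigma^{k-1}(x_n)$. So the mean of $\psi$ on $y$ is determined by the frequencies of the words of length $14$ in~$x$.
The particles of $x$ have density $1/20$, and their gaps are at least~$14$. Thus, each of the $14$ words with one particle has frequency $1/20$,
the zero word has frequency $6/20$, and no other words occur. Consequently, $\psi$ has the same mean $\bar \psi$ on all periodic configurations from~$Z_k$.

Proposition~\ref{p4} for $\pm(\psi - \bar \psi)$ and $N = N_k$ gives $|\int \psi \, d\nu - \bar \psi| \le 6 N_k^2 \|\psi\| \delta_k(\nu)$.
If $\nu$ is carried by~$X$, then $\delta_k(\nu) = 0$ for all~$k$. So all such measures have the same integrals of local functions, and $\bar \psi = \int \psi \, d\mu$.
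\eop

\section{The Hamiltonian}\label{s-ham}

\subsection{The first level}

We reward particles and penalize forbidden distances:
$$
h_0(x) \ = \ \frac{1}{20} \ - \ x_0 \ + \ 2 \sum_{j \in \cF} x_0\, x_j\, .
$$

\begin{lemma}\label{l2}
The mean of $h_0$ on a periodic configuration $x$ is at least $\delta_1(x)/200$. It vanishes if $x \in Z_1$.
\end{lemma}
{\tt Proof.} The second claim follows from Lemma~\ref{l1}, since the density of particles in $Z_1$ is~$1/20$.

Take a period $p \ge 70$ of~$x$. Let $S$ be the sum of $h_0$ over one period, and let $B$ be the number of windows of length $70$ per period that are not words of~$Z_1$.
We need to show that $B \le 200\, S$. If a particle is at a forbidden distance from another one, we delete it along with its translates by the multiples of~$p$.
This decreases $S$ by at least~$1$ and decreases $B$ by at most~$70$. So it suffices to consider configurations without forbidden distances.

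If there are no particles, then $S = p/20$ and $B \le p$. If all the gaps are short, then $x \in Z_1$ and $B = S = 0$.
In the remaining case, let $\ell_1, \ldots , \ell_s \ge 37$ be the long gaps in one period. They separate $s$ runs of short gaps, possibly empty.
Clearly, $20\, S$ is the sum of the numbers $\ell - 20$ over all gaps $\ell$ of one period. In the triples~(\ref{triples}) the partial sums of these numbers are $1, -1, 0$ and $3, -3, 0$.
By Lemma~\ref{l1}, each run therefore contributes at least~$-6$, and
$$
20\, S \ \ge \ \sum_{i=1}^s \, (\ell_i - 26)\, .
$$
A window that is not a word of $Z_1$ contains an interior site of a long gap, again by Lemma~\ref{l1}. Hence $B \le \sum_i (\ell_i + 68) \le 10 \sum_i (\ell_i - 26) \le 200\, S$.
\eop

\subsection{The higher levels}

For a periodic $x$ and $d \ge 0$, let $c_x(d)$ be the mean of $x_0 x_d$. The particles of $y = \sigma(x)$ lie in the residue classes $0, 21, 23, 37, 39$ modulo~$60$.
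Only one ordered pair of these classes differs by~$14$, namely $(23, 37)$. Moreover, $y_{qn + 23} = y_{qn + 37} = x_n$. Therefore,
\begin{equation}\label{probe}
c_{\sigma(x)}(14 + q j) \ = \ q^{-1} c_x(j)\, , \qquad j \ge 0\, .
\end{equation}
Thus, the pair correlations of $x$ can be read from those of $\sigma(x)$. Define $d_0(j) = j$ and $d_{k}(j) = 14 + q\, d_{k-1}(j)$, and put
$$
h_k(x) \ = \ \frac{1}{20} \ + \ q^k \Bigl( - \, x_0\, x_{d_k(0)} \ + \ 2 \sum_{j \in \cF} x_0\, x_{d_k(j)} \Bigr)\, .
$$
For $k=0$ this is the function above. By induction, $d_k(69) < 70\, q^k$. So $h_k$ is a function of $x_0, \ldots , x_{N_{k+1}-1}$.

\begin{prop}\label{p6}
For all $k \ge 0$ we have $\int h_k \, d\mu = 0$ and, for every measure $\nu$,
\begin{equation}\label{level}
\int h_k \, d\nu \ \ge \ \frac{1}{400}\, \delta_{k+1}(\nu) \ - \ 2\cdot 10^6\, q^{3k}\, \delta_k(\nu)\, .
\end{equation}
\end{prop}
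{\tt Proof.} Let $x$ be periodic and $y = \sigma^k(x)$. By~(\ref{probe}), the mean of $h_k$ on $y$ is equal to the mean of $h_0$ on~$x$.
In particular, it vanishes on all periodic configurations from~$Z_{k+1}$. Proposition~\ref{p4} for the level $k+1$ and the functions $\pm h_k$ gives $\int h_k \, d\mu = 0$.

A window of $y$ of length $N_{k+1} = 70\, q^k$ that starts in the $n$th block lies in $\sigma^k(x_n \ldots x_{n+70})$.
If both $x_n \ldots x_{n+69}$ and $x_{n+1} \ldots x_{n+70}$ are words of~$Z_1$, then so is $x_n \ldots x_{n+70}$, and the window is a word of~$Z_{k+1}$.
Hence $\delta_{k+1}(y) \le 2\, \delta_1(x)$. By Lemma~\ref{l2}, the function
$$
\varphi \ = \ h_k \ - \ \frac{1}{400}\, \chi_{N_{k+1}, Z_{k+1}}
$$
has a nonnegative mean on each periodic configuration from~$Z_k$. Since $\|\varphi\| \le 116\, q^k$ and $3 \cdot 70^2 \cdot 116 < 2 \cdot 10^6$,
Proposition~\ref{p4} with $N = N_{k+1}$ yields~(\ref{level}).
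\eop

Now choose any positive numbers $\varepsilon_k$ such that
\begin{equation}\label{eps}
\varepsilon_0 \ \le \ 1\, , \qquad \varepsilon_k \ \le \ 10^{-10}\, q^{-3k}\, \varepsilon_{k-1}\, , \quad k \in \n\, ,
\end{equation}
and let $\Phi$ be the interaction of the Hamiltonian
\begin{equation}\label{ham}
H(x) \ = \ \sum_{k \ge 0}\, \varepsilon_k\, q^k\, \sum_{n \in \z} \Bigl( - \, x_n\, x_{n + d_k(0)} \ + \ 2 \sum_{j \in \cF} x_n\, x_{n + d_k(j)} \Bigr)\, .
\end{equation}
It has the form~(\ref{ising}) with $m = \varepsilon_0$. Up to an additive constant, $f_{\Phi} = \sum_k \varepsilon_k h_k$.

\section{Stability}\label{s-stab}

For $r \in \n$, let $k(r)$ be the smallest $k \ge 1$ such that $r \le 13\, q^{k-1}$. We define the weight
$$
\omega(r) \ = \ N_{k}^2\, /\, \varepsilon_{k-1}\, , \qquad k = k(r)\, .
$$

\begin{theorem}\label{th1}
Let $\Phi$ be given by~(\ref{eps}) and~(\ref{ham}), and let $\Psi$ be an arbitrary interaction with $\|\Psi\|_{\omega} \le 10^{-4}$. Then, for every measure $\nu$,
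\begin{equation}\label{peierls}
\int f_{\Phi + \Psi}\, d\nu \ - \ \int f_{\Phi + \Psi}\, d\mu \ \ge \ \frac{1}{1000}\, \sum_{k \ge 1} \varepsilon_{k-1}\, \delta_k(\nu)\, .
\end{equation}
In particular, the non-periodic measure $\mu$ is the unique ground state of $\Phi + \Psi$.
\end{theorem}
{\tt Proof.} We multiply~(\ref{level}) by $\varepsilon_k$ and sum over~$k$. By~(\ref{eps}), the negative term of level $k$ is at most
$2\cdot 10^{-4} \varepsilon_{k-1} \delta_k(\nu)$ in modulus. Therefore,
$$
\int f_{\Phi}\, d\nu - \int f_{\Phi}\, d\mu \ \ge \ \Bigl( \frac{1}{400} - 2\cdot 10^{-4} \Bigr) \sum_{k \ge 1} \varepsilon_{k-1}\, \delta_k(\nu)
\ \ge \ \frac{1}{500} \sum_{k \ge 1} \varepsilon_{k-1}\, \delta_k(\nu)\, .
$$
Next, we apply~(\ref{rigid}) to each function $\Psi_A$ with $\min A = 0$, taking $k = k(r(A))$.
The sum of the norms $\|\Psi_A\|$ with a given $k$ does not exceed $\varepsilon_{k-1} N_k^{-2} \|\Psi\|_{\omega}$. Hence
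$$
\Bigl| \int f_{\Psi}\, d\nu - \int f_{\Psi}\, d\mu \Bigr| \ \le \ 6 \, \|\Psi\|_{\omega} \sum_{k \ge 1} \varepsilon_{k-1}\, \delta_k(\nu)\, .
$$
These two estimates give~(\ref{peierls}). If the right-hand side of~(\ref{peierls}) vanishes, then $\nu$ is carried by each~$Z_k$ (Proposition~\ref{p3}), and so $\nu = \mu$ (Proposition~\ref{p5}).
\eop

It remains to choose the numbers $\varepsilon_k$.

\begin{theorem}\label{th2}
1) For every $\lambda > 0$, there is a Hamiltonian~(\ref{ising}) with $\sum_d |J(d)|\, e^{\lambda d} < \infty$ whose unique ground state is non-periodic and is stable in the norm $\|\cdot\|_{324 \lambda}$.

2) For every weight $\omega_0$, there is a Hamiltonian~(\ref{ising}) with $\sum_d |J(d)|\, \omega_0(d) < \infty$ whose unique ground state is non-periodic and is stable under finite-range perturbations.

In both cases the ground state remains unique after the perturbation.
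\end{theorem}
{\tt Proof.} The terms of level $k$ in~(\ref{ham}) have range at most $70\, q^k$, and the moduli of their coefficients add up to $115\, \varepsilon_k q^k$ per site.
Since~(\ref{eps}) allows $\varepsilon_k$ to decrease arbitrarily fast, 2) follows from Theorem~\ref{th1}. To prove 1) we take
$$
\varepsilon_k \ = \ \eta_k\, e^{-70 \lambda q^k}\, , \qquad \eta_k \ = \ 10^{-10 k}\, q^{-3k(k+1)/2}\, .
$$
Then~(\ref{eps}) holds, and $\|\Phi\|_{\lambda} \le 115 \sum_k \eta_k q^k < \infty$. If $k = k(r) \ge 2$, then $r > 13\, q^{k-2}$, and so $70\, q^{k-1} < \frac{4200}{13}\, r < 323.1\, r$.
Besides, $N_k^2/\eta_{k-1} \le e^{Ck^2}$ and $k \le C \log r$. Thus, $\omega(r) \le C e^{324 \lambda r}$ for all~$r$, and Theorem~\ref{th1} applies to every $\Psi$ that is small in the norm $\|\cdot\|_{324\lambda}$.
\eop

\section{A criterion of stability}\label{s-crit}

We now describe the systems that can play the role of~$X$. Recall that a subshift is {\em strictly ergodic} if it is minimal and carries a unique measure~$\mu$.
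We write $\mu(u)$ for the frequency of a word~$u$.

\begin{defi}\label{d3}
A strictly ergodic subshift satisfies the strict boundary condition if for every word $u$ there is $C_u$ such that the number of occurrences of $u$ in any word of the subshift of length $n$
differs from $n\, \mu(u)$ by at most~$C_u$.
\end{defi}

\begin{theorem}\label{th3}
For a strictly ergodic subshift $X$ of zero topological entropy with the measure~$\mu$, the following assertions are equivalent:
\smallskip

1) $\mu$ is a ground state of some exponentially decaying interaction, stable under finite-range perturbations;
\smallskip

2) $X$ satisfies the strict boundary condition, and all the frequencies $\mu(u)$ are rational;
\smallskip

3) for every weight $\omega_0$, the measure $\mu$ is a ground state of some interaction with $\|\Phi\|_{\omega_0} < \infty$, stable under finite-range perturbations.
\end{theorem}
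{\tt Proof.} Clearly, 3) implies 1).

Assume 1) and fix a word~$u$. By Proposition~\ref{p2}, the frequency of $u$ along any closed path of $G_L(X)$ differs from $\mu(u)$ by at most $C e^{-\lambda L}$, where $C$ depends on $u$ but not on~$L$.
A closed path without repeated vertices has length at most $p(L)$, the number of words of $X$ of length~$L$. Different fractions with denominators at most $p(L)$ differ by at least $p(L)^{-2}$,
and $p(L) = e^{o(L)}$. Hence, for some $L \ge |u|$, the word $u$ has the same rational frequency along all these paths, and so along all closed paths of $G_L(X)$.
For $L' > L$, a closed path of $G_{L'}(X)$ also gives a closed path of $G_L(X)$. Letting $L' \to \infty$, we see that the common frequency is~$\mu(u)$.
Finally, a long word of $X$ is a path in $G_L(X)$, and after removing closed subpaths at most $p(L)$ edges remain. This proves~2).

Assume 2). Let $1_u$ be the indicator of the occurrence of $u$ at the site~$0$, and let $\mu(u) = a/b$. The Gottschalk--Hedlund theorem~\cite{GH} says that
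a continuous function with bounded ergodic sums on a minimal system has the form $U \circ T - U$ with a continuous~$U$. Thus, $1_u - a/b = U\circ T - U$ on~$X$.
The function $e^{2\pi i b U}$ is invariant, hence constant. So $U$ takes values in a discrete set and depends on finitely many coordinates (this observation is used in~\cite{BC}).
Extend $U$ to a local function on~$\Omega$. Then $1_u - a/b - U \circ T + U$ is a local function that vanishes on~$X$. Consequently, there are $L$ and $C$ depending on $u$ such that
$$
|\nu(u) - \mu(u)| \ \le \ C \int \chi_{L, X}\, d\nu \qquad \mbox{for all } \ \nu\, .
$$
It follows that the interaction with $f_{\Phi} = \sum_{L \ge 2} 2^{-L} \omega_0(L)^{-1} \chi_{L, X}$ satisfies~3).
\eop

\begin{remark}\label{r2}
{\em The interaction in the last step involves unboundedly many sites. Theorem~\ref{th2} needs the special substitution of Section~\ref{s-subst} in order to manage with pairs and to control all ranges at once.}
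\end{remark}

\section{The decay rate of perturbations}\label{s-rate}

In Theorem~\ref{th2} the perturbations decay faster than the interaction. In view of Contreras' theorem, some loss in the rate is to be expected.
We show that the rate has to be at least doubled. There are no assumptions here on the alphabet, on the entropy, or on the number of interacting sites.

\begin{theorem}\label{th4}
Let $\|\Phi\|_{\lambda} < \infty$ and $0 < \theta < 2$. If a ground state of $\Phi$ is stable in the norm $\|\cdot\|_{\theta \lambda}$, then it is carried by a periodic orbit.
\end{theorem}

The proof compares two estimates for the length of the shortest closed path in the Rauzy graph. Short closed paths in these graphs were studied by Bressaud and Quas~\cite{BQ}.
The device of cutting a periodic orbit at a close return, used in Step~2, comes from~\cite{HLMXZ}.
\smallskip

{\tt Proof.} We may assume that $\theta \ge 1$. Let $\mu$ be the ground state and $X$ its support. As noted after Proposition~\ref{p2}, it is unique and ergodic.
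Suppose it is not carried by a periodic orbit. Then it has no atoms. By~(\ref{compare}), for every function $\psi$ of $x_0, \ldots , x_{\ell-1}$ with $\|\psi\| \le 1$ and for every~$\nu$,
\begin{equation}\label{star}
\Bigl| \int \psi \, d\nu - \int \psi \, d\mu \Bigr| \ \le \ C\, e^{\theta \lambda \ell} \int E\, d\nu\, .
\end{equation}
Fix numbers $\theta < \rho < \rho_1 < 2$ and $0 < \eta < 1$ with $\rho_1^{1 + \eta} < 2$. Write $G_L = G_L(X)$, and let $M(L)$ be the length of the shortest closed path in~$G_L$.
\smallskip

{\em Step 1. There are arbitrarily large $\ell$ with $M(\ell) \le C\, \ell^{1+\eta}$.}

Let $S_L$ be the Shannon entropy of the distribution of the words of length $L$ under~$\mu$. Since $\mu$ has no atoms, $S_L \to \infty$.
The product $\prod_L (1 + L^{-1-\eta})$ converges, so there are arbitrarily large $L$ with
$$
S_L - S_{L-1} \ \ge \ L^{-1-\eta}\, S_{L-1} \ > \ 0\, .
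$$
Take such an $L$ and put $t = \lfloor L^{1+\eta} \rfloor + 1$. Consider the stationary Markov chain on $G_L$ in which an edge $u$ has probability $\mu(u)$.
The entropy of a path of $t$ edges, given its two ends, is at least $t\, (S_L - S_{L-1}) - S_{L-1} > 0$. Hence there are two different paths $P$ and $P'$ of length $t$ with the same ends.

By ergodicity, there is a word of $X$ that spells a path $Q$ from the terminal vertex of $P$ to its initial vertex. Consider the periodic configuration spelled by~$PQ$.
At a site where an edge of $P$ begins, we have $E \le C e^{-\lambda L}$. At the site where the $i$th edge from the end of $Q$ begins, the next $L - 1 + i$ letters form a word of~$X$, so $E \le C e^{-\lambda (L-1+i)}$.
Thus, the sum of $E$ over a period is at most $C t e^{-\lambda L}$. The same holds for~$P'Q$, which has the same length.

Put $\ell = \lfloor L/\rho \rfloor$. By~(\ref{star}), the numbers of occurrences of any word of length $\ell$ in the periods of these two configurations differ by at most $C t e^{\theta \lambda \ell - \lambda L}$.
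For large $L$ this is less than~$1$, so the numbers are equal. Therefore, the words $W \ne W'$ spelled by $P$ and $P'$ have the same subwords of length~$\ell$.
They also have the same length and the same first $\ell - 1$ letters. If no subword of length $\ell - 1$ occurred twice in~$W$, then each next letter of $W'$ would be forced, and $W' = W$.
Hence some subword of length $\ell-1$ is repeated in~$W$. This gives a closed path in $G_{\ell}$ of length at most $t + L \le C \ell^{1+\eta}$.
\smallskip

{\em Step 2. If $L$ is large and $M(L) \le L^3$, then $M(\lfloor L/\rho \rfloor) \le M(L)/2$.}

Let $w$ be the periodic configuration spelled by a shortest closed path of~$G_L$. Put $n = M(L)$ and $\ell = \lfloor L/\rho \rfloor$.
If some word of length $\ell - 1$ occurs in $w$ at two sites that are different modulo~$n$, then the corresponding closed path of $G_{\ell}$ splits into two closed paths, and we are done.

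Suppose there is no such word. Let $K \ge L$ be the largest number such that all the subwords of $w$ of length $K$ are words of~$X$.
It is finite, since otherwise $E$ vanishes on the orbit of~$w$, and $w$ is a ground state.
Let $\psi(x) = 1$ if $x_0 \ldots x_{\ell - 1}$ does not occur in~$w$, and $\psi(x) = 0$ otherwise. By~(\ref{star}) with $\nu = w$,
$$
\int \psi \, d\mu \ \le \ C\, e^{\theta \lambda \ell - \lambda K} \ \le \ C\, e^{-\lambda (1 - \theta/\rho) K}\, .
$$
On the other hand, each word of length $\ell - 1$ has at most one continuation in~$w$. So a word whose subwords of length $\ell$ all occur in $w$ is itself a subword of~$w$.
A subword of $w$ of length $K + n$ contains all the subwords of $w$ of length $K+1$, hence it is not a word of~$X$.
Thus, every word of $X$ of length $K+n$ has a subword of length $\ell$ that does not occur in~$w$, and
$$
\int \psi \, d\mu \ \ge \ \frac{1}{K+n} \ \ge \ \frac{1}{K + K^3}\, .
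$$
For large $L$ these two estimates contradict each other.
\smallskip

{\em Step 3.} Let $C_0$ be the constant of Step~1. Fix $L_0$ so large that, for $L \ge L_0$, Step~2 applies, $C_0 L^{1+\eta} \le L^3$, and $\lfloor L/\rho \rfloor \ge L/\rho_1$.
Take $\ell_0$ from Step~1 and put $\ell_{j+1} = \lfloor \ell_j / \rho \rfloor$. As long as $\ell_j \ge L_0$, we obtain by induction
$$
\frac{M(\ell_{j+1})}{\ell_{j+1}^{\, 1+\eta}} \ \le \ \frac{\rho_1^{1+\eta}}{2} \cdot \frac{M(\ell_j)}{\ell_j^{\, 1+\eta}} \ \le \ C_0 \, \Bigl( \frac{\rho_1^{1+\eta}}{2} \Bigr)^{j+1} .
$$
For the first $j$ with $\ell_{j+1} < L_0$, the left-hand side is at least $L_0^{-1-\eta}$. The right-hand side tends to zero as $\ell_0 \to \infty$, because then $j \to \infty$. This contradiction completes the proof.
\eop

\section{Two corollaries}\label{s-corol}

\subsection{The classical examples}

The Thue--Morse subshift and the Sturmian subshifts are strictly ergodic and have zero entropy. The former violates the strict boundary condition for words of length two~\cite{BC},
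and the latter have irrational frequencies of letters. Theorem~\ref{th3} shows that, within the exponentially decaying interactions, the instability found in~\cite{GM} does not depend on the choice of the Hamiltonian.

\begin{cor}\label{c1}
No exponentially decaying interaction has the Thue--Morse measure or a Sturmian measure as a ground state that is stable under finite-range perturbations.
\end{cor}

\subsection{Minimizing measures of H\"older functions}

Let ${\rm Lip}_{\lambda}$ be the space of functions on one-sided sequences with the finite norm $\|g\| + \sup_n e^{\lambda n} \var_n g$.
Contreras' theorem states that the functions with a periodic minimizing measure contain an open dense subset of this space.
The situation changes if the perturbations have to be more regular than the function.

\begin{cor}\label{c2}
For every $\lambda > 0$, there is $f \in {\rm Lip}_{\lambda}$ on the full shift with two symbols such that all the functions $f + g$, with $g$ small in ${\rm Lip}_{325 \lambda}$,
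have one and the same unique minimizing measure, and this measure is non-periodic. If $325$ is replaced by a number $\theta < 2$, then there is no such function on any full shift.
\end{cor}
{\tt Proof.} The norm of $f_{\Psi}$ in ${\rm Lip}_{\lambda}$ is at most $3 \|\Psi\|_{\lambda}$. Conversely, approximating $g \in {\rm Lip}_{\lambda}$ by functions of the first $n$ coordinates and taking consecutive differences,
we write $g = f_{\Psi}$, where $\|\Psi\|_{\lambda'}$ is bounded by a constant times the norm of~$g$, for each $\lambda' < \lambda$. The first claim now follows from Theorem~\ref{th2}.
The second one follows from Theorem~\ref{th4} applied with a rate $\lambda' < \lambda$ such that $\theta \lambda < 2 \lambda'$.
\eop

\begin{thebibliography}{99}

\bibitem{A83}
S.~Aubry,
\newblock {\em Exact models with a complete devil's staircase},
\newblock J. Phys. C, 16 (1983), 2497--2508.

\bibitem{BB}
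P.~Bak and R.~Bruinsma,
\newblock {\em One-dimensional Ising model and the complete devil's staircase},
\newblock Phys. Rev. Lett., 49 (1982), 249--251.

\bibitem{BC}
V.~Berth\'e and P.~Cecchi Bernales,
\newblock {\em Balancedness and coboundaries in symbolic systems},
\newblock Theoret. Comput. Sci., 777 (2019), 93--110.

\bibitem{BQ}
X.~Bressaud and A.~Quas,
\newblock {\em Rate of approximation of minimizing measures},
\newblock Nonlinearity, 20 (2007), 845--853.

\bibitem{BAN}
M.~Bundaru, N.~Angelescu, and G.~Nenciu,
\newblock {\em On the ground state of an Ising chain with finite range interactions},
\newblock Phys. Lett. A, 43 (1973), 5--6.

\bibitem{CGP}
A.~Cicone, N.~Guglielmi, and V.Yu.~Protasov,
\newblock {\em Linear dynamical systems on graphs},
\newblock arXiv:1607.00415.

\bibitem{C16}
G.~Contreras,
\newblock {\em Ground states are generically a periodic orbit},
\newblock Invent. Math., 205 (2016), 383--412.

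\bibitem{CLT}
G.~Contreras, A.O.~Lopes, and Ph.~Thieullen,
\newblock {\em Lyapunov minimizing measures for expanding maps of the circle},
\newblock Ergodic Theory Dynam. Systems, 21 (2001), 1379--1409.

\bibitem{EKM}
A.~van Enter, H.~Koivusalo, and J.~Mi\k{e}kisz,
\newblock {\em Sturmian ground states in classical lattice-gas models},
\newblock J. Stat. Phys., 178 (2020), 832--844.

\bibitem{GMRE}
C.~Gardner, J.~Mi\k{e}kisz, C.~Radin, and A.~van Enter,
\newblock {\em Fractal symmetry in an Ising model},
\newblock J. Phys. A, 22 (1989), L1019--L1023.

\bibitem{GM}
D.~G\l{}odkowski and J.~Mi\k{e}kisz,
\newblock {\em On non-stability of one-dimensional non-periodic ground states},
\newblock arXiv preprint (2024).

\bibitem{GH}
W.H.~Gottschalk and G.A.~Hedlund,
\newblock {\em Topological dynamics},
\newblock Amer. Math. Soc. Colloq. Publ., vol. 36, Providence, 1955.

\bibitem{HKL}
Z.~Hao, I.~Koval, and Z.~Li,
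\newblock {\em Prevalence of the periodicity of maximizing measures},
\newblock arXiv:2611.34744.

\bibitem{HJXZ}
W.~Huang, O.~Jenkinson, L.~Xu, and Y.~Zhang,
\newblock {\em Typical periodic optimization for dynamical systems: symbolic dynamics},
\newblock arXiv:2603.07224.

\bibitem{HLMXZ}
W.~Huang, Z.~Lian, X.~Ma, L.~Xu, and Y.~Zhang,
\newblock {\em Ergodic optimization theory for a class of typical maps},
\newblock J. Eur. Math. Soc. (2025).

\bibitem{JLS}
Y.~Jiang, Z.~Li, and Y.~Sun,
\newblock {\em Typical periodic optimization and freezing phase transition: Dini potentials and beyond},
\newblock arXiv:2610.31327.

\bibitem{K78}
R.M.~Karp,
\newblock {\em A characterization of the minimum cycle mean in a digraph},
\newblock Discrete Math., 23 (1978), 309--311.

\bibitem{M97}
J.~Mi\k{e}kisz,
\newblock {\em Stable quasicrystalline ground states},
\newblock J. Stat. Phys., 88 (1997), 691--711.

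\bibitem{MR}
J.~Mi\k{e}kisz and C.~Radin,
\newblock {\em The unstable chemical structure of quasicrystalline alloys},
\newblock Phys. Lett. A, 119 (1986), 133--134.

\bibitem{RS}
C.~Radin and L.S.~Schulman,
\newblock {\em Periodicity of classical ground states},
\newblock Phys. Rev. Lett., 51 (1983), 621--622.

\bibitem{S70}
R.~Schrader,
\newblock {\em Ground states in classical lattice systems with hard core},
\newblock Comm. Math. Phys., 16 (1970), 247--264.

\end{thebibliography}
\end{document}
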